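# Two-Way Alternating Timed Automata with Unrestricted Resets: A Büchi Theorem for One Clock and a Strict Clock Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the expressive power of two-way alternating timed automata with one clock (2-way 1-ATA) when resets may occur inside loops. They define exactly the properties given by monadic inductive definitions over the full first-order logic of order and metric, FO[<,+1], with no guards on the quantifiers. Consequently one clock simulates every deterministic timed automaton, every TPTL formula with past, and every two-way alternating automaton with reset-free loops, whatever their number of clocks. Nevertheless the clock hierarchy does not collapse: $k+1$ clocks are more expressive than $k$ for every $k$, and some nondeterministic timed automaton with two clocks has no equivalent 2-way 1-ATA. This answers a question of Krishna, Madnani, Mazo and Pandya. We also show that 2-way 1-ATA are not closed under complement, and that their emptiness problem remains undecidable under the non-adjacency restriction.

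## 1 Introduction and Related Work

A timed counterpart of Büchi's theorem should equate a natural class of automata with a natural classical logic. One-clock alternating timed automata [17,20] are a leading candidate on the automaton side. Krishna, Madnani, Mazo and Pandya [14] studied their two-way extension. They proved that 2-way 1-ATA with *reset-free loops* (rfl) are equivalent to GQMSO, a logic with *guarded* metric quantifiers. Both sides of this equivalence are restricted: a branch of the automaton performs boundedly many resets, and a block of quantifiers measures time from a single anchor. They asked which timed regular languages the unrestricted automata accept, and whether two-wayness makes the clock hierarchy collapse to one clock.

Our first result removes both restrictions. Let MInd[<,+1] consist of the least fixed points of systems of rules $X(y)\leftarrow\varphi(y)$, where $\varphi$ is any FO[<,+1] formula that is positive in the predicates being defined. Let MInd$^{\rm reg}$[<,+1] also allow quantifiers given by regular languages. We prove, by effective translations,

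$$\text{2-way 1-ATA}\;\cong\;\mathrm{MInd}[<,+1]\;\cong\;\mathrm{MInd}^{\rm reg}[<,+1].\tag{1}$$

A rule may compare the timestamps of any number of variables with one another, while the automaton remembers one timestamp. The main step in the proof shows that repeated resets let the automaton walk along the merge of several time-shifted copies of its input.

Our second result settles the hierarchy question:

$$\text{2-way 1-ATA}\;\subsetneq\;\text{2-way 2-ATA}\;\subsetneq\;\text{2-way 3-ATA}\;\subsetneq\;\cdots\tag{2}$$

Among the timed regular languages, the first level contains all the deterministic ones, but misses one that is accepted with two clocks. It is undecidable whether a given timed regular language lies in this level. Finally, [14] obtains decidable emptiness for rfl automata with *non-adjacent* guards. We show that this fails once loops may contain resets.

For one-way automata with resets in loops, Krishna, Madnani and Pandya [15] gave a characterisation by a temporal logic with fixed points. Expressive completeness for unguarded first-order logic is known over the reals [10,11] and, with additional modalities, over timed words [8,9]. Ho and Madnani [8] show that guards are a real restriction over timed words: Q2MLO is weaker than FO[<,+1] even with punctual intervals. A collapse to one clock is known for the unilateral fragment of TPTL [7]. None of [7–11] treats recursion. In the untimed setting, the closest analogue of (1) is the equivalence of monadic datalog and MSO on trees [6].

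We use several earlier ideas. Stacking the unit intervals of a bounded window is due to Ouaknine, Rabinovich and Worrell [19]. Describing clocks by their reset positions goes back to Wilke [22]. Our lower bound for one clock adapts an argument of Kari and Moore [12] for picture automata, and the related undecidability proof follows Finkel [5]. The proof of (2) uses the padding method developed for multihead automata [13,18]. The head hierarchy does not itself give (2), because the natural simulations only place $k$ clocks between $k$ and $k+1$ heads.

## 2 Preliminaries

A *timed word* over a finite alphabet $\Sigma$ is a non-empty sequence $\rho=(\sigma_1,\tau_1)\cdots(\sigma_n,\tau_n)$ with real timestamps $0=\tau_1\le\dots\le\tau_n$. Simultaneous events are allowed. Intervals $I$ have endpoints in $\mathbb Z\cup\{\pm\infty\}$.

A *query* is a set of pointed words $(\rho,p)$, where $p$ is a position of $\rho$. Its language consists of the words $\rho$ for which it contains $(\rho,1)$. We write $\cong$ when two formalisms define the same queries.

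### 2.1 Monadic Inductive Definitions

The variables of FO[<,+1] range over positions. The atoms are $a(y)$, $y<z$, $y=z$ and $z-y\in I$. The last one means $\tau_z-\tau_y\in I$. We write $y^-$ and $y^+$ for the neighbours of $y$.

An MInd[<,+1] definition is a finite system of rules

$$X_l(y)\leftarrow\varphi_l(y)\qquad(l=1,2,\dots).$$

Each $\varphi_l$ is an FO[<,+1] formula whose only free first-order variable is $y$. It may contain atoms $X_{l'}(z)$, but only positively. On each word the system has a least solution, and the query defined is its component $X_1$.

**Example.** The rule
$$X(y)\leftarrow a(y)\vee\exists z\,(z-y>1\wedge z-y^+<1\wedge X(z))$$
searches recursively for an event between $\tau_y+1$ and $\tau_{y^+}+1$. It measures $z$ from two anchors, so its direct implementation uses two clocks.

Order $\{0,1\}^e$ componentwise, and order words of equal length letter by letter. Every upward-closed regular language $H\subseteq(\{0,1\}^e)^*$ gives a quantifier. The formula $Hz.(\psi_1,\dots,\psi_e)$ holds if $H$ contains the word whose $z$-th letter is the vector of truth values of $\psi_1,\dots,\psi_e$. The quantifiers $\exists$ and $\forall$ are special cases.

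*Positive formulae* are built from the atoms $X_l(z)$, the other atoms, and the negations of the other atoms, using $\wedge$, $\vee$ and these quantifiers. Allowing them as rule bodies gives MInd$^{\rm reg}$[<,+1].

### 2.2 Regular Languages and Fixed Points

We use Büchi's theorem that MSO defines exactly the regular languages of finite words, together with three other standard facts.

**(F1)** Two-way alternating finite automata (2AFA) accept only regular languages [16].

**(F2)** Let $K_1,\dots,K_e$ be upward-closed regular languages over a finite ordered alphabet. There are a monotone morphism $h$ into a finite ordered monoid and upward-closed sets $F_l$ with $K_l=h^{-1}(F_l)$. One takes the product of the ordered syntactic monoids [21], in which $u\le v$ if every context that accepts $u$ accepts $v$. Multiplication in an ordered monoid is monotone.

**(F3)** The least solution of a monotone system can be found in two stages: solve for some unknowns as functions of the others, substitute, and solve for the others [3].

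## 3 Two-Way Alternating Timed Automata

A *2-way $k$-ATA* has $k$ clocks, a finite set $Q$ of locations, an initial location $\mathit{init}$, and a formula $\delta(q)$ for each $q\in Q$. This formula is a positive Boolean combination of:

- *tests* $\top$, $a$, $\mathit{first}$, $\mathit{last}$, their negations, and clock tests $x\in I$;
- *moves* $(q',d)$ with $d\in\{-1,0,1\}$;
- *resets* $x.q'$.

A *state* is a triple $(q,p,\nu)$, where $p$ is the head position and $\nu(x)$ is the timestamp at which $x$ was last reset. In this state, the test $x\in I$ means $\tau_p-\nu(x)\in I$. The move $(q',d)$ refers to the state $(q',p+d,\nu)$, and is false if it leaves the word. The reset $x.q'$ refers to $(q',p,\nu[x\mapsto\tau_p])$.

The *accepting* states form the least set that contains $(q,p,\nu)$ whenever it makes $\delta(q)$ true there. Thus accepting runs are finite trees. The automaton accepts $(\rho,p)$ if $(\mathit{init},p,\nu)$ is accepting for the constant valuation $\nu=\tau_p$.

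For $k=1$ this gives the same languages as the definition in [14]. The end markers used there carry the timestamps of their neighbours and correspond to our tests $\mathit{first}$ and $\mathit{last}$. A stationary move can be replaced by two opposite moves.

An automaton is *rfl* if no cycle of its transition graph contains a reset.

### 3.1 From One Reset to the Next

Fix a 2-way 1-ATA and a word. A *labelling* $\lambda$ assigns a subset of $Q$ to each position. Let $\Phi(\lambda)(p)$ be the set of locations $q$ such that $(q,p,\tau_p)$ is accepting when every reset $x.q'$, met at a position $p'$, is read as the test $q'\in\lambda(p')$. The operator $\Phi$ is monotone. By (F3), its least fixed point is

$$\lambda^*(p)=\{q:(q,p,\tau_p)\text{ is accepting}\}.$$

Let $c\in\mathbb N$ bound the absolute values of the automaton's constants. The *regions* are the integer points of $[-c,c]$, the open unit intervals between them, and the two rays $(-\infty,-c)$ and $(c,\infty)$.

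**Lemma 1.** *There is a monotone morphism $g$ from $(\Sigma\times2^Q)^*$ into a finite ordered monoid with the following property. Cut a labelled word into possibly empty factors $u_1\cdots u_s$, where some $u_t$ is the position $p$ alone. Suppose that, for each $i$, all differences $\tau_j-\tau_p$ with $j$ in $u_i$ lie in one region $R_i$. Then*
$$\Phi(\lambda)(p)=f\big(t,R_1,\dots,R_s;\,g(u_1),\dots,g(u_s)\big),$$
*where $f$ depends only on the automaton and is monotone in its monoid arguments.*

*Proof.* Annotate each position $j$ with the region of $\tau_j-\tau_p$ and with a bit telling whether $j=p$. The condition $q\in\Phi(\lambda)(p)$ is then acceptance by a 2AFA that uses $\lambda$ positively. By (F1) it is a regular language $K_q$, upward closed in the labels. Apply (F2) to these languages, obtaining $h$ and sets $F_q$.

Let $g(u)$ list the $h$-images of $u$ under all constant annotations. The function $f$ selects the appropriate component of each argument, multiplies them, and returns those $q$ for which the product lies in $F_q$. ∎

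## 4 Expressive Equivalences

**Theorem 1.** *2-way 1-ATA $\cong$ MInd[<,+1] $\cong$ MInd$^{\rm reg}$[<,+1], and the translations are effective.*

We derive its consequences first.

**Theorem 2.** *Each of the following can be translated into a 2-way 1-ATA with the same language:*

*(a) an FO[<,+1] sentence, and hence a TPTL formula with past and any number of clocks;*

*(b) a 2-way $k$-ATA-rfl, for any $k$;*

*(c) a deterministic timed automaton with any number of clocks.*

*Proof.* (a) Use one rule without recursion.

(b) We construct positive formulae $\mathit{Acc}_q(y,z_1,\dots,z_k)$ stating that $(q,y,\nu)$ is accepting when $\nu(x_i)=\tau_{z_i}$. The construction is by induction on the largest number of resets on a path from $q$. Until its next reset, the automaton is a 2AFA on the word whose letter at $u$ lists the truth values of:

- its tests, with $u-z_i\in I$ in place of $x_i\in I$;
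- the formula $u=y$, which marks the starting position;
- $\mathit{Acc}_{q'}(u,\bar z[z_i:=u])$, for each reset $x_i.q'$ that it can reach.

It uses all these bits positively. By (F1), one regular quantifier gives $\mathit{Acc}_q$. The required query is $\mathit{Acc}_{\mathit{init}}(y,y,\dots,y)$.

(c) For each transition $e$, a predicate $X_e(y)$ will say that the run takes $e$ at $y$. Let $R_x$ be the disjunction of the $X_e$ over the transitions that reset $x$, and $N_x$ the disjunction over the others. The rule for $X_e(y)$ requires that:

- the letter at $y$ is that of $e$;
- either $y$ is first and the source of $e$ is initial, or $X_{e'}(y^-)$ holds for some $e'$ entering the source of $e$;
- for every conjunct $x\in I$ of the guard of $e$,
$$\exists z\,\big[(\mathit{first}(z)\vee(z<y\wedge R_x(z)))\ \wedge\ \forall u\,(z<u<y\to N_x(u))\ \wedge\ y-z\in I\big].$$

By determinism and induction on $y$, the least solution describes the run. One more rule checks that the last position carries a transition into an accepting location. ∎

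We now prove Theorem 1. Since MInd is contained in MInd$^{\rm reg}$, it follows from Lemmas 2 and 6.

Both lemmas use the following partition of a word. The *beats* are the positions $b_1=1,b_2,\dots,b_N$, where $b_{i+1}$ is the least position with timestamp at least $\tau_{b_i}+1$. The *block* $B_i$ consists of the positions with timestamps in $[\tau_{b_i},\tau_{b_i}+1)$. The blocks are consecutive, they cover the word, and $B_i$ starts at $b_i$.

### 4.1 From Automata to Logic

**Lemma 2.** *2-way 1-ATA $\subseteq$ MInd[<,+1].*

*Proof.* Take predicates $X_q$ for $q\in Q$, and read them as a labelling $\lambda$. We express $\Phi(\lambda)$ with the help of auxiliary predicates. The beats and the other positions are defined by

$$\begin{aligned}\mathit{Beat}(y)&\leftarrow \mathit{first}(y)\vee\exists z\,\big(\mathit{Beat}(z)\wedge y-z\ge1\wedge\forall u\,(u<y\to u-z<1)\big),\\ \mathit{NonBeat}(y)&\leftarrow\exists z\,\big(\mathit{Beat}(z)\wedge z<y\wedge y-z<1\big).\end{aligned}$$

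Consider three partitions $\pi$ of the positions: into a single class, into blocks, and into classes of equal timestamp. The properties "$y$ starts its class" and "$y$ ends its class", as well as their negations, are positive in $\mathit{Beat}$ and $\mathit{NonBeat}$.

Let $g$ be as in Lemma 1. As $g$ is monotone, a positive formula $G_m(y)$ expresses $g(\sigma_y,\lambda(y))\ge m$. Define $\mathit{Pre}^\pi_m(y)$ by the body $G_m(y)$ if $y$ starts its class, and otherwise by

$$\bigvee_{m'm''\ge m}\mathit{Pre}^\pi_{m'}(y^-)\wedge G_{m''}(y).$$

For fixed $\lambda$, the least solution says that the prefix of the class ending at $y$ has $g$-image at least $m$. Define $\mathit{Suf}^\pi_m$ symmetrically.

Given $p$, cut the word on both sides of $p$ and wherever the region of $\tau_j-\tau_p$ changes. There are three kinds of factors besides $p$ itself.

- A factor belonging to a ray is a prefix or suffix of the word.
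- A factor belonging to an integer point is a prefix or suffix of a class of equal timestamp.
- Any other factor consists of all events in some interval $(t,t+1)$, so it contains at most one beat. The part from that beat onwards is a prefix of a block. The remaining part lies in a block whose beat has timestamp at most $t$. That block ends before time $t+1$, so this part is a suffix of it.

Thus, apart from $p$, the word splits into a bounded number of class prefixes and class suffixes, each within one region.

The rule for $X_q(p)$ existentially quantifies the endpoints of such a factorisation and checks the regions. It requires lower bounds on the $g$-images, certified by $G$, $\mathit{Pre}$ and $\mathit{Suf}$, for which the value of $f$ contains $q$. Since $f$ is monotone, this body expresses exactly $q\in\Phi(\lambda)(p)$ once the auxiliary predicates have been solved. By (F3), the least solution for the $X_q$ is $\lambda^*$. ∎

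### 4.2 From Logic to Automata

The *$r$-window* of block $i$ consists of the positions with timestamps in
$$[\tau_{b_i}-r,\ \tau_{b_i}+r+1).$$
We view it as a structure with the order, the metric relations, the letters, the predicates $\bar X$, the set of beats and the constant $b_i$. Each free first-order variable is represented by a unary mark, which is empty if the variable lies outside the window.

An *$r$-test* is an MSO sentence about this structure that is monotone in $\bar X$. By relativisation, it is also an $r'$-test for every $r'\ge r$. For a finite set $\Theta$ of $r$-tests, the *profile* is the word over $2^\Theta$ whose $i$-th letter is the set of tests true in the window of block $i$.

**Lemma 3.** *For every positive formula $\varphi$ there are $r$, a finite set $\Theta$ of $r$-tests and an upward-closed regular language $K$ such that $\varphi$ holds if and only if the profile belongs to $K$.*

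*Proof.* We use induction on $\varphi$. Finitely many formulae can always be given common $r$ and $\Theta$. Conjunction and disjunction then correspond to intersection and union.

A unary literal is checked in the window of the block containing its variable. For a literal in $y$ and $z$, let $r$ bound the absolute values of its constants. If $z$ lies in the window of the block of $y$, the literal is checked there. Otherwise $|\tau_z-\tau_y|>r$, and its truth depends only on which of the two blocks comes first. The tests needed for these cases do not mention $\bar X$. We may therefore include their negations too, and use all of them positively.

Now let $\varphi=Hz.(\psi_1,\dots,\psi_e)$. Take $r$, $\Theta$ and $K_1,\dots,K_e$ for the $\psi_l$. Let $h,F_1,\dots,F_e$ be given by (F2) for these languages, and let $h',F'$ be given by (F2) for $H$. Write $w=w_1\cdots w_N$ for the profile with the mark of $z$ left empty, and $w^z$ for the profile with $z$ placed.

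Call block $i$ *near* block $j$ if $|\tau_{b_i}-\tau_{b_j}|<r+1$. Distinct beats are at least one time unit apart. So the blocks near $j$ form an interval $[j-\alpha_j,j+\beta_j]$ with $\alpha_j,\beta_j\le r$. Their $r$-windows lie inside the $(2r+1)$-window of $j$. For $z\in B_j$, no other $r$-window contains $z$, so $w^z$ and $w$ agree outside this interval.

For monoid elements $s,t$, let $v_j(s,t)$ be the word with one letter for each $z\in B_j$, whose $l$-th bit records whether

$$s\cdot h\big(w^z_{j-\alpha_j}\cdots w^z_{j+\beta_j}\big)\cdot t\in F_l.\tag{3}$$

This word is monotone in $s$, $t$ and $\bar X$. When
$$s=h(w_1\cdots w_{j-\alpha_j-1})\quad\text{and}\quad t=h(w_{j+\beta_j+1}\cdots w_N),$$
it lists the actual truth vectors of $\psi_1,\dots,\psi_e$ along $B_j$.

The tests for $\varphi$ are those of $\Theta$ with the mark of $z$ empty, together with the following tests at block $j$:

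$$\theta_{\alpha,\beta,s,t,m}:\qquad\alpha_j=\alpha,\quad\beta_j=\beta,\quad h'(v_j(s,t))\ge m.$$

By Büchi's theorem these are MSO properties of the $(2r+1)$-window, and they are monotone in $\bar X$.

Let $K$ say that one can choose, from each letter $j$ of the new profile, a test $\theta_{\alpha,\beta,s,t,m_j}$ with
$$s\le h(w_1\cdots w_{j-\alpha-1}),\qquad t\le h(w_{j+\beta+1}\cdots w_N),$$
in such a way that $m_1\cdots m_N\in F'$. This condition is MSO-definable and upward closed. If $\varphi$ holds, choosing the exact values satisfies it. Conversely, by monotonicity, every admissible $m_j$ is a lower bound for the $h'$-image of the actual truth vectors along $B_j$. As $F'$ is upward closed, the condition implies $\varphi$. ∎

For the rest of this section, automata may use the $X_l$ as additional, unnegated tests. We show how one clock evaluates an $r$-test.

Fix a finite linearly ordered set of *tracks*, and give each track $\kappa$ an integer shift $d_\kappa$. The pair $(p,\kappa)$ has *key* $\tau_p-d_\kappa$. The *overlay* lists all such pairs, sorted by key, then by track, then by position.

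A *walker* is a 2AFA on the overlay. At $(p,\kappa)$ it sees $\kappa$, the letter $\sigma_p$, whether $p$ is a beat, and whether the next element has the same key. It may also test $X_l(p)$ positively.

**Lemma 4.** *Every walker is simulated by a 2-way 1-ATA that represents $(p,\kappa)$ by keeping its head at $p$ and $\kappa$ in its location.*

*Proof.* **Beats.** Use two locations, $\mathit{beat}$ and $\mathit{nonbeat}$, entered with a reset. At the first position, $\mathit{beat}$ accepts and $\mathit{nonbeat}$ rejects. At any other position $p$, both walk left to a guessed $z<p$. They spawn $x.\mathit{nonbeat}$ at every position strictly in between, and $x.\mathit{beat}$ at $z$. Then $\mathit{beat}$ checks $\tau_p-\tau_z\ge1$, and $\mathit{nonbeat}$ checks $\tau_p-\tau_z<1$. By induction on $p$, the spawned copies succeed exactly when $z$ is the last beat before $p$, and both locations are correct.

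**Jumps.** Reset the clock at $p$. For $\kappa'>\kappa$, the element $(p',\kappa')$ comes after $(p,\kappa)$ exactly when
$$\tau_{p'}-\tau_p\ge d_{\kappa'}-d_\kappa.$$
For $\kappa'<\kappa$ the inequality is strict. These are clock tests. So a scan of the word takes the automaton to $\mathrm{next}_{\kappa'}$, the first element of track $\kappa'$ after $(p,\kappa)$, or shows that there is none. Likewise it can reach $\mathrm{prev}_{\kappa'}$, the last element of that track before $(p,\kappa)$. For $\kappa'=\kappa$, these elements are at positions $p\pm1$. On arrival, the clock shows whether the key has changed.

**Comparing two jumps.** The successor of $(p,\kappa)$ is the earliest of the elements $\mathrm{next}_{\kappa'}$. The automaton cannot hold two of them at once, so it compares them indirectly.

Restrict the overlay to two tracks $\kappa'$ and $\kappa''$. Divide the result into maximal stretches on one track, numbered $1,2,\dots$. From stretch $i$, the prev jump to the other track lands in stretch $i-1$, and it fails exactly when $i=1$. By repeating this jump until it fails, the automaton computes $i\bmod3$.

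Suppose that $\mathrm{next}_{\kappa'}$ and $\mathrm{next}_{\kappa''}$ both exist. The earlier one is the first element of the restricted overlay after $(p,\kappa)$, and the later one begins the following stretch. Their stretch numbers therefore differ by exactly one. Since $1\not\equiv-1\pmod 3$, the two residues determine their order.

**Moves.** To move right, the automaton guesses the track $\kappa'$ of the successor. For every other track $\kappa''$, it spawns copies to verify that $\mathrm{next}_{\kappa''}$ does not exist or comes later. In the second case it guesses the two residues and verifies each with a separate copy. The main copy jumps to $\mathrm{next}_{\kappa'}$. All verifications terminate, and only the correct guess passes them. Left moves are symmetric. The bits seen by the walker are also guessed and verified by spawned copies. ∎

**Lemma 5.** *Let $\theta$ be an $r$-test with at most one mark. Some 2-way 1-ATA accepts from $p$ exactly when $\theta$ holds in the window of the block of $p$, with the mark, if there is one, placed at $p$.*

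*Proof.* Use the tracks
$$\mathsf{end}<\mathsf{start}<-r<\dots<r.$$
The track $\mathsf{end}$ has shift $-1$, the track $\mathsf{start}$ has shift $0$, and the numerical track $i$ has shift $i$. Let $b$ be the beat of the block of $p$, and let $W$ be the factor of the overlay strictly between $(b,\mathsf{start})$ and $(b,\mathsf{end})$.

The numerical elements of $W$ are exactly those with keys in $[\tau_b,\tau_b+1)$. Among them each position $j$ of the window occurs once, on track $\lfloor\tau_j-\tau_b\rfloor$. In particular, $(p,0)$ lies in $W$. Since beats are at least one unit apart and $\mathsf{end}<\mathsf{start}$, no beat occurs in $W$ on either of these two tracks. A walker starting at $(p,0)$ can therefore recognise both ends of $W$.

Label $W$ with what the walker sees, recording $\bar X$ on numerical tracks only, and mark $(p,0)$. The window is first-order interpretable in this word:

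- its universe is the set of numerical elements;
- its order compares tracks first, and then follows $W$;
- $b$ is the first element of track $0$;
- a difference of timestamps is the difference of the tracks plus a difference of keys. The latter lies in $(-1,1)$, and its sign is definable from the order of $W$ and the equal-key bits. This determines every metric atom.

By Büchi's theorem, some nondeterministic finite automaton accepts $W$ exactly when $\theta$ holds.

The walker guesses the transition of this automaton at $(p,0)$. It sends one copy left and one copy right to complete an accepting run. At each numerical element, it guesses a set of predicates $X_l$, tests them positively, and uses this set as the label. It thus accepts exactly when $\theta$ holds for some $\bar X'\subseteq\bar X$. By monotonicity, this is equivalent to $\theta$ holding for $\bar X$. Lemma 4 completes the proof. ∎

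**Lemma 6.** *MInd$^{\rm reg}$[<,+1] $\subseteq$ 2-way 1-ATA.*

*Proof.* Consider a rule body $\varphi(y)$. Take $r,\Theta,K$ from Lemma 3, and $h,F$ from (F2). Let $w$ be the unmarked profile and $w^p$ the profile with $y$ at $p\in B_j$. As in (3), $\varphi(p)$ holds exactly when there are $\alpha,\beta,s,t$ such that:

1. $\alpha_j=\alpha$, $\beta_j=\beta$ and $s\cdot h(w^p_{j-\alpha}\cdots w^p_{j+\beta})\cdot t\in F$;
2. $s\le h(w_1\cdots w_{j-\alpha-1})$;
3. $t\le h(w_{j+\beta+1}\cdots w_N)$.

The automaton guesses these four values and checks the three conditions in parallel.

Condition 1 is a $(2r+1)$-test with one mark, so Lemma 5 applies. For condition 2, a copy walks left, counting beats until it reaches block $j-\alpha-1$. At that block and at every earlier one, it guesses a subset of $\Theta$ and verifies its members by Lemma 5. It multiplies the $h$-images of these subsets in its finite control, and finally checks that the product is at least $s$. This is correct because $h$ is monotone. Condition 3 is symmetric.

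We now have an automaton for each body $\varphi_l$, with initial location $\mathit{init}_l$, that uses $\bar X$ positively. Take their disjoint union, and replace every test $X_l$ by the reset $x.\mathit{init}_l$. By (F3), the positions accepted from the locations $\mathit{init}_l$ form the least solution of the system. ∎

## 5 The Clock Hierarchy

**Theorem 3.** *For every $k\ge1$, some language is accepted by a 2-way $(k+1)$-ATA and by no 2-way $k$-ATA.*

For $k=1$ we prove more.

**Theorem 4.**

*(a) Some language $E$ of a nondeterministic timed automaton with two clocks is accepted by no 2-way 1-ATA.*

*(b) It is undecidable whether the language of a given nondeterministic timed automaton with two clocks is accepted by a 2-way 1-ATA.*

*(c) The languages of 2-way 1-ATA are not closed under complement.*

By (c), the Boolean closure stated in [14] must be read as applying to rfl automata only.

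### 5.1 One Clock

A *column* of height $n$ is an untimed word of length $n$. For non-empty sets $A,B$ of such columns, we define a timed word $\rho(A,B)$.

Give the columns of $A$ distinct phases in $[0,\frac12)$, depending only on $A$, with least phase $0$. Give the columns of $B$ distinct phases in $(\frac12,1)$, depending only on $B$. A column $u$ of phase $\phi$ contributes the letter $u_i$ at time $\phi+i-1$, tagged *left* if it comes from $A$ and *right* if it comes from $B$. The result is a sequence of half-rows
$$\rho(A,B)=L_1R_1\cdots L_nR_n.$$
The region of the time difference between an event of $L_i$ and an event of $R_j$ depends only on $i$ and $j$.

**Lemma 7.** *For every 2-way 1-ATA there is a constant $C$ with the following property. Any family of more than $C^n$ rejected words of height $n$ contains two distinct words $\rho(A,B)$ and $\rho(A',B')$ such that $\rho(A,B')$ and $\rho(A',B)$ are also rejected. The same holds if all these words are shifted and placed after a fixed prefix, at a distance exceeding the automaton's constants.*

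*Proof.* Label each word of the family by its least fixed point $\lambda^*$, and record the $g$-images of its $2n$ half-rows. For a suitable $C$, two words $\rho(A,B)$ and $\rho(A',B')$ have the same record. Define a labelling $\lambda$ of $\rho(A,B')$ by taking the left labels from the first word and the right labels from the second.

For a left position $p$, apply Lemma 1 with the left half-rows cut into single letters and the right half-rows kept whole. All arguments of $f$ are the same as in $\rho(A,B)$. Hence $\Phi(\lambda)(p)=\lambda(p)$. For a right position, compare with $\rho(A',B')$ in the same way.

So $\lambda$ is a fixed point, and it contains the least one. Since $\mathit{init}\notin\lambda(1)$, the word $\rho(A,B')$ is rejected. The other combination is symmetric. A distant prefix is treated as one more left half-row. ∎

*Proof of Theorem 4.* (a) Use binary columns. The automaton for $E$ guesses an event in $L_1$ and resets $x_1$. It then guesses an event in $R_1$, resets $x_2$, and compares the two bits. From then on, it repeatedly waits for the event with $x_1=1$ and resets $x_1$, waits for the event with $x_2=1$ and resets $x_2$, and compares their bits. It accepts if no comparison fails. Thus
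$$\rho(A,B)\in E\iff A\cap B\ne\emptyset.$$

A 2-way 1-ATA for $E$ would reject the $2^{2^n}-2$ words $\rho(A,\{0,1\}^n\setminus A)$. For large $n$, Lemma 7 would give $A\ne A'$ with $A\subseteq A'$ and $A'\subseteq A$, which is impossible.

(b) Universality is undecidable for timed automata with two clocks [1,17]. Given the language $L$ of such an automaton and a fresh letter $\#$, let $L'$ consist of the words $u\#v$, with $u$ and $v$ non-empty, such that $u\in L$ or $v$ is a time shift of a word in $E$. Two clocks suffice for $L'$. If $L$ is universal, then $L'$ is a regular condition on the letters alone. Otherwise fix $u\notin L$. The argument for (a), with the prefix $u\#$, shows that no 2-way 1-ATA accepts $L'$.

(c) Encode an edge $i\to j$ on $\{1,\dots,n\}$, with $i\neq j$, by a column that has $\mathsf s$ in row $i$, $\mathsf t$ in row $j$, and blanks elsewhere. Consider the following 2-way 1-ATA. From a row, it branches universally to every $\mathsf s$ in that row. It guesses a direction, follows the column by jumps of exactly one time unit until it reaches $\mathsf t$, and repeats from that row. Start it in all rows. It has a finite accepting run on $\rho(A,B)$ exactly when the graph $A\cup B$ is acyclic.

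An automaton for the complement would reject $\rho(A,A)$ for each of the $n!$ strict linear orders $A$. For large $n$, Lemma 7 would make it reject $\rho(A,A')$ for two different orders. But their union contains a cycle. ∎

### 5.2 More Clocks

Fix $k\ge2$. On words with distinct timestamps, a clock marks a position: the head can return to it by scanning for $x=0$, and can shift it by one step.

We use a device of Monien [18]. Two counters over $[0,2^D)$, with increment, decrement and tests for both extreme values, implement a circular tape of $D$ bits. The first counter holds the tape and the second is zero. Count the first down to zero, each time adding $2$ modulo $2^D$ to the second. A wrap-around occurs exactly when the leading bit was $1$. Then add a new last bit and transfer the value back. This reads one bit, rewrites it and rotates the tape.

For $w\in\{0,1\}^n$ with $n\ge2$, put $\ell=\lceil\log_2n\rceil$ and $M=2^{(k+2)\ell}$. For $s\ge1$, the timed word $\mathrm{enc}_s(w)$ has three parts, over disjoint alphabets:

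- the *input* $w$, with its $i$-th letter at time $(i-1)/(2n)$;
- a *pad* of $2^{s\ell}$ identical letters, evenly spaced inside $(\frac12,1)$;
- a *grid* with a cell $(u,v)$ at time $1+v+u/(2M)$ for all $0\le u,v<M$. The letter of a cell tells which of its coordinates equal $0$ and which equal $M-1$.

Let $\mathcal C_s(j)$ be the class of binary languages $L$ for which some 2-way $j$-ATA accepts $\mathrm{enc}_s(w)$ exactly when $w\in L$. Words of length less than two are ignored.

**Lemma 8.** *$\mathrm P\subseteq\bigcup_s\mathcal C_s(k+1)$, and $\mathcal C_1(k)\subseteq\mathrm{DTIME}(n^d)$ for some $d$ depending only on $k$.*

*Proof.* P equals alternating logarithmic space [4]. As $k+1\ge3$, we can use one clock for the input head and two clocks as counters on the pad. These provide a tape of $s\ell$ bits, which is enough for large $s$.

For the second claim, $\mathrm{enc}_1(w)$ has length $n'=n^{O(k)}$. A $k$-clock automaton has $O((n')^{k+1})$ reachable states on it. Its accepting states can be computed by iteration, in polynomial time with an exponent that depends only on $k$. ∎

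**Lemma 9.** *$\mathcal C_{s+1}(k)\subseteq\mathcal C_s(k+1)$ for every $s\ge1$.*

*Proof.* Working on $\mathrm{enc}_s(w)$, we simulate a $k$-clock automaton on $\mathrm{enc}_{s+1}(w)$.

**Positions.** View the longer pad as $2^\ell$ consecutive copies of the shorter one. A position in it is a pair consisting of a copy number and an offset. The simulator keeps its head and its first $k$ clocks at the simulated positions if these are outside the pad, and at their offsets otherwise.

**Copy numbers.** The extra clock marks a grid cell $(u,v)$. To change $u$ by one, it is moved to a neighbouring event. To change $v$ by one, it is moved to the event where it reads $1$ or $-1$. This single clock therefore provides two counters, and hence a tape of $(k+2)\ell$ bits.

Divide the tape into $\ell$ cells of $k+2$ bits. In each cell, $k+1$ bits hold one binary digit of each copy number, and the remaining bit marks the last cell. In one rotation, a copy number can be set, copied, incremented, decremented, compared with another, or tested for being extreme.

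**Clock tests.** The finite control records which clocks are in the pad, and how their copy numbers compare with that of the head. There are three cases.

- If the head and the tested clock are both outside the pad, the real and simulated clock values coincide.
- If exactly one is in the pad, the two values lie between the same consecutive integers. Indeed, pad timestamps lie in $(\frac12,1)$, and all other timestamps have fractional part in $[0,\frac12)$.
- If both are in the pad, the simulated value lies in $(-1,1)$. Its sign is given by the copy numbers if they differ, and by the real clock otherwise.

So every test can be evaluated without moving the head.

**Updates.** After initialisation, the tape is needed only when the head crosses an end of the real pad or when a clock is reset. The simulator then visits the grid, updates the copy numbers and the recorded comparisons, and resumes. In the first case, it resumes at or next to an end of the pad, which it can recognise. In the second case, it resumes at the position marked by the clock just reset. These excursions are deterministic and finite, and they leave the first $k$ clocks unchanged. Hence the simulation preserves acceptance. ∎

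*Proof of Theorem 3.* The case $k=1$ is Theorem 4(a). Let $k\ge2$, and suppose that $k+1$ clocks accept the same languages as $k$ clocks. Then $\mathcal C_s(k+1)=\mathcal C_s(k)$ for every $s$, so Lemma 9 gives $\mathcal C_{s+1}(k)\subseteq\mathcal C_s(k)$. By Lemma 8,
$$\mathrm P\subseteq\mathcal C_1(k)\subseteq\mathrm{DTIME}(n^d).$$
This contradicts the time hierarchy theorem. ∎

## 6 Non-Adjacent 2-Way 1-ATA

Following [14], a set of intervals is *non-adjacent* if $\inf I\ne\sup J$ for all its members $I,J$. In particular it contains no singleton. A 2-way 1-ATA is non-adjacent if, from every location, the intervals that can be tested before the next reset form such a set. Emptiness is decidable for non-adjacent rfl automata [14]. With resets in loops, the finiteness of runs can enforce punctual constraints.

**Theorem 5.** *Emptiness is undecidable for non-adjacent 2-way 1-ATA. It is decidable if acceptance is defined by the greatest fixed point of $\Phi$ in place of the least.*

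*Proof.* Satisfiability of MTL with until and since is undecidable over finite words with strictly increasing timestamps [2,20]. Given a formula, extend the alphabet by a proposition for each subformula. It suffices to check that these propositions are correct everywhere, and that the one for the whole formula holds initially.

Strict monotonicity, Boolean connectives and modalities with non-singular intervals are checked by spawning a copy at every position. Each copy tests either one non-singular interval, or the at most two intervals of positive distances outside it. These sets are non-adjacent.

The formula $Y\,\mathsf U_{[c,c]}Z$ is false for $c=0$. For $c>0$ it is equivalent to $\Diamond_{[c,c]}Z\wedge\neg\Diamond_{(0,c)}\neg Y$. It remains to enforce the following two conditions, and their mirror images, for sets of letters $P$ and $Z$.

*No $P$-event has a $Z$-event exactly $c$ later.* From each $P$-event $p$, branch to every $Z$-event $q$ with $0<\tau_q-\tau_p\le c$. From $q$, branch to every $P$-event $p'$ with $\tau_q-\tau_{p'}\ge c$, and repeat. Always $p'\le p$, and $p'=p$ is possible exactly when $p$ violates the condition. So all branches are finite exactly when the condition holds.

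*Every $P$-event has a $Z$-event exactly $c$ later.* First check, with separate copies, that each $P$-event has a later $Z$-event at a distance in $(0,c]$ and one at a distance in $[c,\infty)$. Then, from each $P$-event $p$, branch to every $Z$-event $q$ with $0<\tau_q-\tau_p<c$. Move to the next $Z$-event $q'$, branch to every $P$-event $p'$ with $\tau_{q'}-\tau_{p'}>c$, and repeat. If $p$ satisfies the condition, then $\tau_{q'}\le\tau_p+c$, and so $p'<p$. If it does not, choosing the last $Z$-event before $\tau_p+c$ as $q$ allows $p'=p$.

In both loops the clock is reset before each branching scan, and each scan tests a single non-singular interval. This proves undecidability.

Under the greatest fixed point, a word is accepted exactly when some labelling satisfies $\lambda\subseteq\Phi(\lambda)$ and $\mathit{init}\in\lambda(1)$. Make $\lambda$ part of the alphabet. An automaton checks the inclusion by spawning $x.q$ at every $p$ for every $q\in\lambda(p)$, with all further resets replaced by tests of $\lambda$. This automaton is non-adjacent and rfl, so [14] applies. ∎

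## 7 Conclusion and Discussion

**Conclusion.** One clock, alternation and two-way movement capture exactly monadic induction over order and metric. Further clocks are unnecessary when they are reset deterministically in a one-way run, or only outside loops. In general, each additional clock increases the expressive power.

**Discussion.** On words of duration less than a fixed $r$, every MSO[<,+1] sentence is an $r$-test of the first block. Least fixed points are MSO-definable, so Lemmas 2 and 5 show that 2-way 1-ATA capture full MSO[<,+1] over bounded time.

All our results concern finite words. We leave the following questions open.

1. Theorems 2(c) and 4(a) leave a gap between determinism and nondeterminism. Is every unambiguous timed automaton equivalent to a 2-way 1-ATA?
2. Our separation for $k\ge2$ does not provide timed regular witnesses. Does some fixed level of (2) contain all timed regular languages?
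3. Does Theorem 1 extend to infinite words, with parity acceptance and nested fixed points?
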